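\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mer}{\mathcal{M}(\mathbb{C})}
\newcommand{\Adm}{\mathrm{Adm}}

\begin{document}

\title[Hypertranscendence and linear shift equations]
{Hypertranscendence and linear shift equations, a proof without Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyfus proved that a differentially algebraic meromorphic solution of a linear
shift system over $\C(x)$ is built from rational functions, periodic functions
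and exponentials. We give a short and self-contained proof of this theorem. It
consists in applying one statement about linear systems twice: first to a space
of derivations, then to the space spanned by the entries of the solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A function seldom satisfies both a linear difference equation and an algebraic
differential equation. For the shift operator and meromorphic functions, the
exceptions were described by Dreyfus \cite{Dr22} by means of parametrized Galois
theory. This paper obtains that description by elementary algebra. We begin with
the statement and discuss earlier work afterwards.

Put $K=\C(x)$ and fix $h\in\C^*$. On the field $\Mer$ of meromorphic functions,
the automorphism $\rho:y(x)\mapsto y(x+h)$ commutes with $\partial=d/dx$. Its
fixed field, made of the $h$-periodic functions, is denoted by $C_h$. A function
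$f$ is \emph{differentially algebraic} if $P(f,\partial f,\dots,\partial^m f)=0$
for some $m\geq 0$ and some nonzero $P\in K[X_0,\dots,X_m]$.

\begin{theo}\label{thm}
Suppose that $f_1,\dots,f_n\in\Mer$ are differentially algebraic and that
$\mathcal Y=(f_1,\dots,f_n)^{\top}$ satisfies $\rho(\mathcal Y)=A\mathcal Y$ with
$A\in\GL_n(K)$. Then the $K$-vector space $Kf_1+\dots+Kf_n$ has a basis of the
form
\[
\omega_1e^{\lambda_1x},\dots,\omega_ke^{\lambda_kx},
\qquad \omega_j\in C_h,\quad \lambda_j\in\C .
\]
In particular, all the $f_i$ lie in
$C_h(x)[e^{\lambda_1x},\dots,e^{\lambda_kx}]$.
\end{theo}

The last assertion gives \cite[Theorem~1]{Dr22}, where the period is allowed to
be $\ell h$ for some integer $\ell\geq1$. For scalar equations we get the
following characterization.

\begin{coro}\label{cor}
Let $a_0,\dots,a_n\in K$ with $a_0a_n\neq0$. A solution $f\in\Mer$ of
$\sum_{i=0}^n a_i\rho^i(f)=0$ is differentially algebraic if and only if it is a
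sum of at most $n$ terms $a\,\omega\,e^{\lambda x}$, where $a\in K$,
$\lambda\in\C$, and $\omega\in C_h$ is differentially algebraic.
\end{coro}

\begin{proof}[Proof of Corollary \ref{cor}]
The differentially algebraic functions form a field, which is stable under
$\rho$ and contains $K$ and the exponentials. So the condition is sufficient.
For the converse, apply Theorem~\ref{thm} to
$(f,\rho(f),\dots,\rho^{n-1}(f))^{\top}$ and the companion matrix of the
equation. Each $\omega_je^{\lambda_jx}$ is a $K$-linear combination of the
$\rho^i(f)$, so $\omega_j$ is differentially algebraic.
\end{proof}

The subject goes back to H\"older's theorem \cite{Ho} that the Gamma function is
not differentially algebraic. Common solutions of a linear shift equation and a
\emph{linear} differential equation were studied by B\'ezivin and Gramain
\cite{BG}, and then by Sch\"afke and Singer \cite{SS19}, who showed that a
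consistent pair of such systems can be reduced to constant coefficients.

Nonlinear differential equations were reached through the parametrized Galois
theory of Hardouin and Singer \cite{HS08}. Under assumptions on the Galois group,
differential algebraicity forces the difference system to be consistent with a
linear differential system, see \cite{HS08,DHR18,AS17}. This step rests on
Cassidy's classification of semisimple differential algebraic groups \cite{Ca89}.
Adamczewski, Dreyfus and Hardouin \cite{ADH21} handled arbitrary Galois groups by
an induction on the order, for solutions lying in certain fields without
nonconstant periodic elements. Dreyfus \cite{Dr22} extended their method to all
meromorphic solutions of shift systems, and de Shalit, Hardouin and Roques
\cite{dSHR24} adapted it to elliptic function fields. We know of no earlier proof
of Dreyfus's theorem other than his own. Besides the tools just listed, it needs
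Praagman's meromorphic fundamental matrices \cite{Pr86}, a descent from a
differentially closed extension of $C_h$, and separate arguments for the order
one, irreducible and affine cases.

We keep the aim of producing a consistent linear differential system, but reach
it directly, with no Galois group, no induction on the order and no case
distinction. Let $R$ be the $K$-algebra generated by the $f_i$ and their
derivatives, and consider the derivations of $R$ that preserve every difference
module contained in some $R^N$. They form a finite-dimensional $K$-vector space
on which both $\rho$ and $\partial$ act, so the linear theory applies to this
space. It yields such a derivation that extends $d/dx$ and commutes with $\rho$.
With this derivation in place of $\partial$, the linear theory then applies to
$Kf_1+\dots+Kf_n$. The linear statement we need, Proposition~\ref{prop:linear},
follows from \cite[Theorem~2, case~S]{SS19}. We give it a short algebraic proof,
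so that none of the results cited in this paper is used in the argument.

Several of our devices have classical models. The space of derivations is an
infinitesimal counterpart of Katz's generic Galois group \cite{Ka82}, of its
parametrized version \cite{DVH12}, and of Malgrange's groupoid for a difference
equation (see \cite{CD20}). Its connection is analogous to the one on the Lie
algebra of a finite-dimensional differential algebraic group \cite{Bu92,BCD18}.
The map $r\mapsto(\rho^m(r))_m$ behind Section~\ref{sec:difference} is the
universal Euler morphism of Morikawa and Umemura (see \cite{Mo09}), and the
prolongation of difference modules in Section~\ref{sec:differential} was used for
hypertranscendence by Hardouin \cite{Ha08}. Section~\ref{sec:integrable} uses, in
elementary form, the Fourier transform and the middle extension of modules over
the Weyl algebra (see \cite{Ka90}).

Section~\ref{sec:difference} defines the relevant derivations and constructs one
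that extends $d/dx$. Section~\ref{sec:differential} shows that they form an
integrable module. Section~\ref{sec:integrable} describes integrable modules, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm}.

\section{Difference setting}\label{sec:difference}

All operators act on vectors entry by entry. By a \emph{$\rho$-module} we mean a
finite-dimensional $K$-subspace $W$ of $\Mer^N$, for some $N\geq1$, such that
$\rho(W)\subset W$. Then $\rho(W)=W$, because $\rho(W)$ is a $K$-subspace with
the same dimension as $W$.

A $K$-subalgebra $R$ of $\Mer$ is \emph{$\rho$-finite} if it is a union of
$\rho$-modules. In that case $\rho(R)=R$ and, taking sums, every finite subset of
$R$ lies in a single $\rho$-module contained in $R$. We call a $\C$-linear
derivation $D:R\to R$ \emph{admissible} if
\[
D(W)\subset W\quad\text{for all $N\geq1$ and all $\rho$-modules $W\subset R^N$.}
\]
The admissible derivations form a $K$-vector space $\Adm(R)$. Since $K$ is a
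$\rho$-module, $D(x)\in K$ for every $D\in\Adm(R)$.

\begin{propo}\label{prop:exist}
If $R$ is $\rho$-finite, there is $D\in\Adm(R)$ with $D(x)=1$.
\end{propo}

The iterate $\rho^m$ preserves every $\rho$-module and sends $x$ to $x+mh$. The
idea is to differentiate it with respect to $mh$.

\begin{proof}
Let $S=K^{\N}$ be the $K$-algebra of sequences in $K$. Using a $K$-basis of $R$,
we identify $T=S\otimes_KR$ with the ring of sequences in $R$ whose terms span a
finite-dimensional $K$-space. Then $R$ consists of the constant sequences, and
$S\otimes_KW=W^{\N}$ for every $\rho$-module $W\subset R^N$. As $R$ is
$\rho$-finite, the terms of any element of $T$ lie in a single $\rho$-module
contained in $R$. Hence
\[
\sigma:(r_m)_{m\in\N}\longmapsto(\rho^m(r_m))_{m\in\N}
\]
is a $\C$-algebra automorphism of $T$. It maps each $S\otimes_KW$ onto itself,
and $\sigma(x)=x+\tau$, where $\tau=(mh)_{m\in\N}$.

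Choose a maximal ideal $\mathfrak m$ of $S$ containing the sequences with finite
support, and let $F=S/\mathfrak m$, a field extension of $K$. For $s\in S$, the
sequences $\sigma^{\pm1}(s)$ vanish at the same indices as $s$, so they belong to
$Ss$. Thus $\sigma(\mathfrak mT)=\mathfrak mT$, and $\sigma$ induces an
automorphism of $T/\mathfrak mT=F\otimes_KR$ that maps each $F\otimes_KW$ onto
itself.

A nonzero polynomial over $K$ vanishes at $mh$ for only finitely many $m$, so the
class of $\tau$ in $F$ is transcendental over $K$. As the characteristic is zero,
there is a $K$-linear derivation $\delta$ of $F$ with $\delta(\tau)=1$. Choose
also a $K$-linear map $\pi:F\to K$ with $\pi(1)=1$. Extending both $R$-linearly,
we get a derivation $\delta$ of $F\otimes_KR$ and a map $\pi:F\otimes_KR\to R$.
Set
\[
D(r)=\pi\bigl(\sigma^{-1}\delta\sigma(r)\bigr),\qquad r\in R .
\]
Since $\sigma^{-1}\delta\sigma$ is a $\C$-linear derivation and $\pi$ is
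$R$-linear, $D$ is a $\C$-linear derivation of $R$. It is admissible, because
$\sigma^{\pm1}$ and $\delta$ preserve $F\otimes_KW$, which $\pi$ maps into $W$.
Finally $\delta\sigma(x)=\delta(x+\tau)=1$, so $D(x)=1$.
\end{proof}

\section{Differential setting}\label{sec:differential}

An \emph{integrable module} $(E,\phi,\nabla)$ is a finite-dimensional $K$-vector
space $E$ with two commuting additive maps $\phi,\nabla:E\to E$, such that $\phi$
is bijective and
\[
\phi(av)=\rho(a)\phi(v),\qquad \nabla(av)=\partial(a)v+a\nabla(v)
\qquad(a\in K,\ v\in E).
\]
Both maps are $\C$-linear. In a basis, this is a consistent pair of a linear
difference system and a linear differential system, as in \cite{SS19}.

In this section $f_1,\dots,f_n$ satisfy the hypotheses of Theorem~\ref{thm}, and
\[
R=K[\partial^jf_i\mid 1\leq i\leq n,\ j\geq0].
\]
This algebra is stable under $\partial$.

\begin{lem}\label{lem:R}
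The algebra $R$ is $\rho$-finite, and its field of fractions is generated over
$\C$ by finitely many elements of $R$.
\end{lem}

\begin{proof}
By the Leibniz rule applied to
$\rho(\partial^j\mathcal Y)=\partial^j(A\mathcal Y)$, the entries of
$\mathcal Y,\dots,\partial^m\mathcal Y$ span a $\rho$-module for every $m$. So do
the monomials of degree at most $m$ in these entries, and the latter modules
exhaust $R$.

For $f=f_i$, choose a nontrivial relation $P(f,\dots,\partial^mf)=0$ with $m$
minimal, and then with $\deg_{X_m}P$ minimal. The derivative of $P$ with respect
to $X_m$ does not vanish at $(f,\dots,\partial^mf)$, so differentiating the
relation gives $\partial^{m+1}f\in K(f,\dots,\partial^mf)$. This field is
therefore stable under $\partial$ and contains all the derivatives of $f$.
\end{proof}

\begin{propo}\label{prop:adm}
The space $\Adm(R)$ is an integrable module for
\[
\phi(D)=\rho D\rho^{-1},\qquad \nabla(D)=\partial D-D\partial .
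\]
\end{propo}

\begin{proof}
By Lemma~\ref{lem:R}, some $\rho$-module $W_0\subset R$ contains generators
$z_1,\dots,z_s$ of the field of fractions of $R$ over $\C$. A $\C$-linear
derivation of $R$ extends to that field, so it is determined by its values on the
$z_i$. Hence $D\mapsto(D(z_1),\dots,D(z_s))$ is a $K$-linear injection of
$\Adm(R)$ into $W_0^s$, and $\Adm(R)$ has finite dimension.

Let $D\in\Adm(R)$. The derivations $\rho D\rho^{-1}$ and $\rho^{-1}D\rho$ are
admissible, since $\rho(W)=W$ for every $\rho$-module $W\subset R^N$. To treat
the derivation $\partial D-D\partial$, consider
\[
W^{(1)}=\{(u,v)\in R^N\times R^N\mid u\in W,\ \partial u-v\in W\}.
\]
The identity $\partial(au)-av=\partial(a)u+a(\partial u-v)$ shows that $W^{(1)}$
is a $K$-subspace of $R^{2N}$. It has dimension $2\dim W$, and it is stable under
$\rho$ because $\rho$ commutes with $\partial$. So it is a $\rho$-module. For
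$w\in W$ it contains $(w,\partial w)$, hence also $(Dw,D\partial w)$. This means
that $\partial Dw-D\partial w\in W$, so $\nabla(D)$ is admissible.

The formulas for $\phi(aD)$ and $\nabla(aD)$ are immediate, and
$\phi\nabla=\nabla\phi$ follows from $\rho\partial=\partial\rho$.
\end{proof}

\section{Integrable modules}\label{sec:integrable}

This section proves the part of the theorem of Sch\"afke and Singer that we need.

\begin{propo}\label{prop:linear}
Every integrable module $(E,\phi,\nabla)$ has a $K$-basis $v_1,\dots,v_k$ such
that $\phi(v_j)=\mu_jv_j$ with $\mu_j\in\C^*$.
\end{propo}

We first find a differential equation with constant coefficients, by exchanging
the roles of $x$ and $\nabla$.

\begin{lem}\label{lem:torsion}
There is a nonzero polynomial $p\in\C[\xi]$ such that $\ker p(\nabla)$ spans $E$
over $K$.
\end{lem}

\begin{proof}
View $E$ as a $\C[\xi]$-module, with $\xi$ acting as $\nabla$, so that $\phi$ is
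$\C[\xi]$-linear. Put $\theta(v)=-xv$, and let a prime denote $d/d\xi$. The
operator identities $\nabla x-x\nabla=1$ and $\phi x=(x+h)\phi$ give
\begin{equation}\label{eq:fourier}
\theta(qv)=q'v+q\,\theta(v)\quad(q\in\C[\xi],\ v\in E),
\qquad \theta\phi-\phi\theta=h\phi .
\end{equation}
Let $\widehat E=\C(\xi)\otimes_{\C[\xi]}E$. Extend $\phi$ linearly to
$\widehat E$, and extend $\theta$ by the quotient rule
$\theta(v/q)=(q\,\theta(v)-q'v)/q^2$. Then \eqref{eq:fourier} holds on
$\widehat E$, with $q\in\C(\xi)$. For a $\C[\xi]$-submodule $\Lambda\subset E$,
let $\widehat\Lambda$ be the $\C(\xi)$-span of its image in $\widehat E$. The
dimension of $\widehat\Lambda$ is the \emph{rank} of $\Lambda$. We call $\Lambda$
\emph{full} if $\theta(\Lambda)\subset\Lambda$ and $\Lambda$ spans $E$ over $K$.

There is a full submodule of finite rank. Indeed, for $v\in E$ the vectors
$\nabla^j(v)$, $j\geq0$, are linearly dependent over $\C[x]$. Sorting a relation
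by powers of $x$, we get $\sum_{i=0}^d\theta^i(q_iv)=0$ with $q_i\in\C[\xi]$ and
$q_d\neq0$. Applying $\theta^j$ and using \eqref{eq:fourier}, we find
\[
q_d\,\theta^{d+j}(v)\in\sum_{0\leq i<d+j}\C[\xi]\,\theta^i(v)
\qquad\text{for all } j\geq0 .
\]
So the $\theta$-stable module $\sum_{i\geq0}\C[\xi]\,\theta^i(v)$ has rank at
most $d$. It suffices to add these modules, for $v$ in a $K$-basis of $E$.

Now let $\Lambda$ be a full submodule of minimal rank $r$. Then $\phi(\Lambda)$
is full by \eqref{eq:fourier}. So is $\Lambda\cap\phi(\Lambda)$: both terms are
$\C[x]$-modules spanning $E$, so every vector of $E$ can be brought into both by
multiplication by a nonzero element of $\C[x]$. By minimality, this intersection
has the same rank $r$ as $\Lambda$ and $\phi(\Lambda)$. Therefore
$\phi(\widehat\Lambda)=\widehat\Lambda$.

Suppose that $r>0$. In a basis of $\widehat\Lambda$, the map $\phi$ has a matrix
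$U\in\GL_r(\C(\xi))$, and $\theta$ takes the form $d/d\xi+M$ for some matrix $M$
over $\C(\xi)$. The second relation in \eqref{eq:fourier} reads $U'+MU-UM=hU$.
Multiplying by $U^{-1}$ and taking traces, we obtain
\[
\frac{(\det U)'}{\det U}=rh\neq0 .
\]
This is impossible, since the logarithmic derivative of a nonzero rational
function vanishes at infinity. Hence $r=0$, that is, $\Lambda$ is a torsion
$\C[\xi]$-module. It contains a $K$-basis of $E$, and we take for $p$ a nonzero
polynomial annihilating this basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $E_0=\ker p(\nabla)$ be given by Lemma~\ref{lem:torsion}. For $\lambda\in\C$,
the kernel of $\nabla-\lambda$ is the space of rational solutions of a first
order linear differential system, so it has finite dimension over $\C$. Factoring
$p$, we see that the same holds for $E_0$. As $\phi$ commutes with $\nabla$, it
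induces a $\C$-linear automorphism of $E_0$.

Write a basis of a generalized eigenspace of this automorphism as a column
$\mathbf u$. Then $\phi(\mathbf u)=\mu\exp(hJ)\mathbf u$, where $\mu\in\C^*$ and
$J$ is a nilpotent complex matrix. The matrices $\exp(\pm xJ)$ have entries in
$\C[x]$, so the entries of $\mathbf v=\exp(-xJ)\mathbf u$ span the same $K$-space
as those of $\mathbf u$. Moreover
\[
\phi(\mathbf v)=\exp(-(x+h)J)\,\mu\exp(hJ)\,\mathbf u=\mu\mathbf v .
\]
Since $E_0$ spans $E$ over $K$, so do the eigenvectors of $\phi$, and we can
extract a basis from them.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $f_1,\dots,f_n$ be as in Theorem~\ref{thm}, let $V=Kf_1+\dots+Kf_n$, and let
$R$ be the algebra of Section~\ref{sec:differential}. Each of the two steps is an
application of Proposition~\ref{prop:linear}.

\begin{center}
Step 1: An admissible derivation that commutes with $\rho$.
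\end{center}

By Propositions~\ref{prop:adm} and~\ref{prop:linear}, $\Adm(R)$ has a $K$-basis
of eigenvectors of $\phi$. By Lemma~\ref{lem:R} and
Proposition~\ref{prop:exist}, they do not all annihilate $x$. So there are
$D_0\in\Adm(R)$ and $\mu\in\C^*$ such that
\[
\rho D_0\rho^{-1}=\mu D_0,\qquad c:=D_0(x)\in K^* .
\]
Applying the first equality to $x$ gives $\rho(c)=\mu c$. The admissible
derivation $D=c^{-1}D_0$ therefore satisfies $\rho D\rho^{-1}=D$ and $D(x)=1$.

\begin{center}
Step 2: A basis of $V$.
\end{center}

Since $V\subset R$ is a $\rho$-module, $D(V)\subset V$. Since $D$ is $\C$-linear
and $D(x)=1$, it agrees with $\partial$ on $K$. Thus $(V,\rho,D)$ is an
integrable module. By Proposition~\ref{prop:linear}, it has a basis
$g_1,\dots,g_k$ with $\rho(g_j)=\mu_jg_j$ and $\mu_j\in\C^*$. Choose
$\lambda_j\in\C$ with $e^{\lambda_jh}=\mu_j$. Then
$\omega_j=g_je^{-\lambda_jx}$ belongs to $C_h$, and
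$g_j=\omega_je^{\lambda_jx}$. Theorem~\ref{thm} is proved.\qed

\begin{rem}
In general $D\neq\partial$. If $\omega\in R$ is $h$-periodic, the line
$K\cdot(1,\omega)\subset R^2$ is a $\rho$-module. It must contain $(0,D\omega)$,
so $D\omega=0$. Thus $D$ treats periodic functions as constants, which explains
why they need no separate argument.
\end{rem}

\begin{rem}
Up to the construction of $g_1,\dots,g_k$, the field $\Mer$ may be replaced by
any field extension of $K$ to which $\rho$ and $\partial$ extend as a commuting
automorphism and derivation. In $\C((x^{-1}))$ the eigenvectors of $\rho$ are
constant, so the conclusion becomes $V\subset K$. This is
Case~$\mathbf S_\infty$ of the main theorem of \cite{ADH21}.
\end{rem}

\begin{thebibliography}{dSHR24}

\bibitem[ADH21]{ADH21}
B.~Adamczewski, T.~Dreyfus, and C.~Hardouin.
Hypertranscendence and linear difference equations.
\emph{J. Amer. Math. Soc.}, 34:475--503, 2021.

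\bibitem[AS17]{AS17}
C.~E. Arreche and M.~F. Singer.
Galois groups for integrable and projectively integrable linear difference
equations. \emph{J. Algebra}, 480:423--449, 2017.

\bibitem[BCD18]{BCD18}
D.~Bl\'azquez-Sanz, G.~Casale, and J.~S. D\'iaz Arboleda.
Differential Galois theory and isomonodromic deformations.
arXiv:1810.08566, 2018.

\bibitem[BG]{BG}
J.-P. B\'ezivin and F.~Gramain.
Solutions enti\`eres d'un syst\`eme d'\'equations aux diff\'erences, I and II.
\emph{Ann. Inst. Fourier}, 43:791--814, 1993, and 46:465--491, 1996.

\bibitem[Bui92]{Bu92}
A.~Buium.
\emph{Differential algebraic groups of finite dimension}.
Lecture Notes in Math. 1506. Springer, 1992.

\bibitem[Cas89]{Ca89}
P.~J. Cassidy.
The classification of the semisimple differential algebraic groups and the linear
semisimple differential algebraic Lie algebras.
\emph{J. Algebra}, 121:169--238, 1989.

\bibitem[CD20]{CD20}
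G.~Casale and D.~Davy.
Galois groupoid and confluence of difference equations.
arXiv:2006.02675, 2020.

\bibitem[DHR18]{DHR18}
T.~Dreyfus, C.~Hardouin, and J.~Roques.
Hypertranscendence of solutions of Mahler equations.
\emph{J. Eur. Math. Soc.}, 20:2209--2238, 2018.

\bibitem[Dre22]{Dr22}
T.~Dreyfus.
Hypertranscendence and linear difference equations, the exponential case.
arXiv:2212.00388, 2022.

\bibitem[dSHR24]{dSHR24}
E.~de Shalit, C.~Hardouin, and J.~Roques.
Hypertranscendence and $q$-difference equations over elliptic function fields.
arXiv:2409.10092, 2024.

\bibitem[DVH12]{DVH12}
L.~Di Vizio and C.~Hardouin.
Parameterized generic Galois groups for $q$-difference equations, with an
appendix by A.~Granier. arXiv:1205.1694, 2012.

\bibitem[Har08]{Ha08}
C.~Hardouin.
Hypertranscendance des syst\`emes aux diff\'erences diagonaux.
\emph{Compos. Math.}, 144:565--581, 2008.

\bibitem[H\"ol87]{Ho}
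O.~H\"older.
Ueber die Eigenschaft der Gammafunction keiner algebraischen
Differentialgleichung zu gen\"ugen. \emph{Math. Ann.}, 28:1--13, 1887.

\bibitem[HS08]{HS08}
C.~Hardouin and M.~F. Singer.
Differential Galois theory of linear difference equations.
\emph{Math. Ann.}, 342:333--377, 2008.

\bibitem[Kat82]{Ka82}
N.~M. Katz.
A conjecture in the arithmetic theory of differential equations.
\emph{Bull. Soc. Math. France}, 110:203--239, 1982.

\bibitem[Kat90]{Ka90}
N.~M. Katz.
\emph{Exponential sums and differential equations}.
Ann. of Math. Stud. 124. Princeton University Press, 1990.

\bibitem[Mor09]{Mo09}
S.~Morikawa.
On a general difference Galois theory I.
\emph{Ann. Inst. Fourier}, 59:2709--2732, 2009.

\bibitem[Pra86]{Pr86}
C.~Praagman.
Fundamental solutions for meromorphic linear difference equations in the complex
plane, and related problems. \emph{J. Reine Angew. Math.}, 369:101--109, 1986.

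\bibitem[SS19]{SS19}
R.~Sch\"afke and M.~F. Singer.
Consistent systems of linear differential and difference equations.
\emph{J. Eur. Math. Soc.}, 21:2751--2792, 2019.
Numbering as in arXiv:1605.02616.

\end{thebibliography}
\end{document}
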